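\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\setlength\parskip{0.5em plus 0.1em minus 0.2em}

\title[Exotic surfaces and involutions from a parity argument]{Exotic embedded surfaces and involutions from a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraglia proved that the equivariant blow-up of a connected sum of admissible $4$-manifolds with involution carries infinitely many exotic involutions, and that its branch surface has infinitely many exotic copies. The core of his proof is the non-vanishing of the Real Seiberg--Witten degree, which he obtains by localisation in equivariant cohomology. We give a short proof of the theorem in which the non-vanishing comes from one elementary lemma on the mod $2$ degree of a Fredholm map commuting with an involution.
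\end{abstract}

\maketitle

\section{Introduction}

An involution of a $4$-manifold, or a surface embedded in one, can be topologically standard without being smoothly standard. One way of detecting this is Real Seiberg--Witten theory, which counts the monopoles fixed by an anti-linear lift of an involution \cite{gay,tw}. Miyazawa \cite{mi} extracted from it an integer, the Real degree, and found a $2$-knot whose branched double cover has degree $3$. This gave exotic projective planes in $S^4$ and, with the work of Hughes--Kim--Miller \cite{hkm}, exotic involutions on $\CPb$.

Baraglia \cite{bar} carried these examples over to a large class of $4$-manifolds by showing that their Real degrees do not vanish. Jo--Tagliente \cite{jt} and Min \cite{min} have since obtained related results without a $\CPb$ summand, relying on \cite{bar} for properties of the degree. The purpose of this paper is to give a simpler proof of Baraglia's theorem.

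\subsection{Exotic involutions and exotic embedded surfaces}

By a {\em pair} $(X,\sigma)$ we mean a closed, connected, oriented, smooth $4$-manifold with a smooth, orientation preserving involution $\sigma \neq id$ which has a non-isolated fixed point and satisfies $b_1(X)^{-\sigma}=0$. Here a superscript $-\sigma$ on a Betti number indicates the dimension of the $-1$-eigenspace. Connected sums of pairs are formed at non-isolated fixed points and are again pairs. For a spin$^c$-structure $\s$ we put $d(\s) = (c(\s)^2-\sign(X))/8$.

An {\em exotic copy} of an involution is a smooth involution which is topologically but not smoothly conjugate to it. An {\em exotic copy} of a surface is a smooth surface which is topologically but not smoothly isotopic to it. Copies are counted up to smooth conjugacy and smooth isotopy respectively.

\begin{definition}[{\cite[Definition 1.1]{bar}}]\label{def:adm}
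A pair $(X,\sigma)$ is {\em admissible} in each of the following cases.
\begin{itemize}
\item[(1)] $\sigma$ is anti-symplectic for some symplectic form on $X$, and $b_+(X)-b_1(X) \equiv 3 \pmod 4$.
\item[(2)] Some spin structure is $\sigma$-invariant, and $b_+(X)^{-\sigma} = \sign(X) = 0$.
\item[(3)] $b_+(X)-b_1(X) \equiv 3 \pmod 4$, and for some $\s$ with $\sigma^*\s \cong -\s$ and $SW(X,\s)$ odd we have
\[
d(\s) = \tfrac12(1-b_1(X)+b_+(X)) = b_+(X)^{-\sigma}.
\]
\item[(4)] $X = \CPb$ and $\sigma$ acts as $-1$ on $H^2(X;\Z)$.
\item[(5)] $X = N\# N$ is obtained by summing two copies of $N$ onto $(S^4, \mathrm{diag}(1,1,1,-1,-1))$ along a free orbit, where $b_1(N)=b_+(N)=0$ and $c(\s_N)^2=-b_2(N)$ for some spin$^c$-structure $\s_N$ on $N$.
\end{itemize}
\end{definition}

\begin{remark}
We have corrected two slips in the arXiv text of this definition. There, (2) has $b_1(X)^{-\sigma}$ in place of $b_+(X)^{-\sigma}$, which merely repeats the standing hypothesis, and (4) asks for $b_+(X)^{-\sigma}=0$, which is vacuous on $\CPb$. The proof of \cite[Proposition 11.2]{bar} uses $b_+(X)^{-\sigma}=0$ in case (2). In case (4) it uses a Real spin$^c$-structure, which forces $\sigma^*=-1$ on $H^2$. So Definition \ref{def:adm} lists the pairs covered by the proof in \cite{bar}. We make no claim about pairs satisfying only the uncorrected conditions.
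\end{remark}

Let $c$ be complex conjugation on $\CPb$. Its quotient is $S^4$ and its branch set is $P_+$, the unknotted projective plane with normal Euler number $2$.

\begin{theorem}[{\cite[Theorem 1.2]{bar}}]\label{thm:main}
Suppose that $(X,\sigma)$ is a connected sum of finitely many admissible pairs, and write $S \subset X_0 = X/\sigma$ for the branch set. Then:
\begin{itemize}
\item[(1)] there are infinitely many exotic copies of the involution $\sigma \# c$ of $X\#\CPb$;
\item[(2)] there are infinitely many exotic copies of the surface $P_+\# S \subset X_0$.
\end{itemize}
\end{theorem}

In \cite{bar}, part (2) assumes that the summands have connected fixed point sets. We will not need this assumption.

\subsection{The Real degree}

Our exotic copies are Baraglia's, formed by summing with Miyazawa's $2$-knot. Each such sum triples all Real degrees, so the problem is to find one degree of $(X,\sigma)$ which is not zero. This is done by the following result.

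\begin{theorem}\label{thm:nonzero}
Let $(X,\sigma)$ be a pair and $\s$ a spin$^c$-structure with $\sigma^*\s \cong -\s$ and $d(\s)=b_+(X)^{-\sigma}$.
\begin{itemize}
\item[(1)] If $d(\s)=0$, then $\s$ has a Real structure of odd degree.
\item[(2)] If $d(\s)$ is positive and even, $2d(\s) = 1-b_1(X)+b_+(X)$ and $SW(X,\s)$ is odd, then $\s$ has a Real structure of degree $2$ mod $4$.
\end{itemize}
\end{theorem}

Both statements are contained in \cite[\S\S 4, 5, 8]{bar}. There (1) is a calculation with equivariant Thom classes. For (2), Baraglia builds an $O(2)$-equivariant Bauer--Furuta map over the Jacobian, expresses the ordinary and Real Seiberg--Witten invariants through its equivariant cohomology, applies the localisation theorem both to a projective space and to the Jacobian, and compares the degree with an integer-valued Real invariant.

We replace all of these steps by Lemma \ref{lem:parity}, which says that a Fredholm map commuting with an involution has the same mod $2$ degree as its restriction to the fixed points, provided both have index zero. Applied to the involution $\psi \mapsto -\psi$ it gives (1). Applied to the Real involution on the parametrised moduli space it gives (2). The lemma is a form of Borsuk's theorem on odd maps \cite{bor}, and its proof adapts the classical argument of Conner and Floyd \cite{cf} for the parity of the number of isolated fixed points. What is new here is its use in this setting. In particular, we never need an invariant perturbation for which the full moduli space is regular.

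Besides textbook Seiberg--Witten theory and index theory, we quote the bounds of Bauer--Furuta, Taubes' theorem on the canonical class, a gluing theorem (Theorem \ref{thm:glue}), and the known properties of Miyazawa's knot (Theorem \ref{thm:knot}). The proof in \cite{bar} also takes these as given, with the gluing theorem adapted from \cite{b2}. No result of \cite{bar} is used.

\subsection{Structure of the paper}

Sections \ref{sec:real} and \ref{sec:deg} recall Real spin$^c$-structures and the Real degree. Section \ref{sec:parity} contains the parity lemma and the proof of Theorem \ref{thm:nonzero}. Section \ref{sec:sum} combines the degrees of a pair into one multiplicative invariant, which we use in Section \ref{sec:exotic} to prove Theorem \ref{thm:main}.

\section{Real spin$^c$-structures}\label{sec:real}

Let $(X,\sigma)$ be a pair with an invariant metric, and let $\s$ have spinor bundles $S_\pm$. A {\em lift} of $\sigma$ is an anti-linear isometry $J : S_\pm \to S_\pm$ covering $\sigma$ with $J(v\cdot\psi) = \sigma_*(v)\cdot J\psi$. Lifts exist exactly when $\sigma^*\s\cong-\s$. Any two differ by a gauge transformation $u : X \to S^1$, and $Ju = \overline{\sigma^*u}\,J$. A {\em Real structure} on $\s$ is a lift with $J^2=1$. The same definitions apply in dimension $3$. We include the proof of the following known facts (compare \cite[\S 2]{bar} and \cite[\S 2.1]{mi}).

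\begin{lemma}\label{lem:real}
\leavevmode
\begin{itemize}
\item[(1)] If $\sigma^*\s\cong-\s$, then $\s$ has a Real structure and no fixed point of $\sigma$ is isolated.
\item[(2)] On a connected $3$- or $4$-manifold with $b_1=0$, any two Real structures on $\s$ are conjugate by a gauge transformation.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Take a lift $J$ and let $h=J^2$. Since $h$ commutes with $J$, we have $\sigma^*h=\bar h$. At a fixed point $x$, let $e_1,\dots,e_r$ be an orthonormal basis for the $-1$-eigenspace of $\sigma_*$. By Schur's lemma, $J_x$ is a unit multiple of $je_1\cdots e_r$, where $j$ is the quaternionic structure of the spin representation. Hence $h(x) = -(e_1\cdots e_r)^2$, which is $1$ if $r=2$ and $-1$ if $r=4$.

As $b_1(X)^{-\sigma}=0$, the map $h$ is null-homotopic. Write $h=e^{if}$, where $f$ vanishes at some non-isolated fixed point. Then $\sigma^*f=-f$, so $e^{-if/2}J$ squares to $1$. Also $h=1$ at every fixed point, which excludes $r=4$.

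(2) If $I$ and $uI$ are Real structures, then $\sigma^*u=u$. Write $u=e^{if}$. The function $\sigma^*f-f$ is constant and anti-invariant, hence zero. So $uI = e^{if/2}Ie^{-if/2}$.
\end{proof}

\section{The Real degree}\label{sec:deg}

Let $I$ be a Real structure on $\s$. Choose an $I$-invariant spin$^c$-connection $A_0$ and set
\[
\cC = \{ (A_0+a,\psi) \mid a \in L^2_5(i\Lambda^1),\ d^*a=0,\ \psi\in L^2_5(S_+)\}, \qquad E = L^2_4(i\Lambda^+).
\]
The monopole map is
\[
\mu : \cC \to E\oplus L^2_4(S_-), \qquad \mu(A,\psi) = (F_A^+-q(\psi),\, D_A\psi),
\]
where $q$ is the usual quadratic term. It commutes with the group $\cH$ of harmonic maps $X\to S^1$, and with $I$, which acts on imaginary forms by $-\sigma^*$.

Let $\mu^I$ be the restriction of $\mu$ to the fixed points of $I$ in the source and target. It is the sum of a compact map and a linear Fredholm operator, given by $d^+$ and $D_{A_0}$, of index
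\[
k = d(\s)-b_+(X)^{-\sigma}.
\]
The form $a$ has no harmonic part on $\cC^I$, so preimages of bounded sets under $\mu^I$ are bounded \cite[Proposition 3.1]{bf}. Therefore $\mu^I$ is proper, and finite-dimensional approximation gives an element $\Psi(X,\s,I)$ of the stable stem $\pi_k^{st}$. Up to sign, this Real Bauer--Furuta invariant is independent of the metric and of $A_0$ \cite[\S 2]{mi}.

\begin{definition}
The {\em Real degree} $\deg_R(X,\s,I)$ is the absolute value of $\Psi(X,\s,I)\in\pi_0^{st}=\Z$ if $k=0$, and is zero otherwise.
\end{definition}

For $k=0$, the degree of the approximations is the Leray--Schauder degree of $\mu^I$. It is thus a signed count of the preimages of any regular value, the signs being given by an orientation of the determinant line bundle of $d\mu^I$ over the affine space $\cC^I$.

The constant $-1\in\cH$ commutes with $I$. It acts on the source and target of $\mu^I$ by changing the sign of the spinor, and we denote this involution by $\tau$.

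\begin{lemma}\label{lem:sign}
Suppose that $k=0$, $d(\s)$ is even and $(\eta,0)$ is a regular value of $\mu^I$. Then $\tau$ preserves the signs of the points of $(\mu^I)^{-1}(\eta,0)$.
\end{lemma}
\begin{proof}
At $(A_0,0)$, the involution $\tau$ is trivial on forms and is $-1$ on the kernel and cokernel of $D_{A_0}$ on $I$-invariant spinors. That operator has real index $d(\s)$, so $\tau$ acts on the determinant line by $(-1)^{d(\s)}=1$. Since $\cC^I$ is connected, $\tau$ preserves the orientation everywhere.
\end{proof}

\section{A parity formula}\label{sec:parity}

\subsection{Fredholm maps and involutions}

Suppose that a smooth Fredholm map $\Phi$ of index zero is proper over an open ball $B$. All regular values in $B$ then have the same number of preimages mod $2$ \cite{sm}. We denote this number by $\deg_2\Phi$.

\begin{lemma}\label{lem:parity}
Let $\iota$ denote both a smooth involution of a second countable Hilbert manifold $Z$ and a non-trivial orthogonal involution of a Hilbert space $E$. Let $\Phi : Z\to E$ be a smooth equivariant Fredholm map which is proper over an open ball $B$ centred at a fixed point. If $\Phi$ and its restriction $\Phi^\iota : Z^\iota\to E^\iota$ both have index zero, then over $B$ and $B^\iota$ we have
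\[
\deg_2\Phi = \deg_2\Phi^\iota.
\]
\end{lemma}
\begin{proof}
We may assume that $B$ is centred at $0$. Since $\Phi^{-1}(0)$ is compact, $\Phi$ is transverse along it to some finite-dimensional invariant subspace $P=P^+\oplus P^-$. Here $P^\pm$ are the eigenspaces of $\iota$, and we can arrange that $m=\dim P^->0$. By properness, $\Phi$ is transverse to $B\cap P$ after shrinking $B$. Taking invariant parts shows that $\Phi^\iota$ is transverse to $B\cap P^+$. Replacing $E$ by $P$ and $Z$ by $\Phi^{-1}(B\cap P)$ changes neither degree. So we may assume that
\[
\Phi=(\Phi_+,\Phi_-) : Z\to P^+\oplus P^-, \qquad \dim Z=\dim P, \qquad \dim Z^\iota=\dim P^+.
\]

Choose a small regular value $y$ of $\Phi_+$, and then a small $\epsilon>0$ such that $\epsilon^2$ is a regular value of $|\Phi_-|^2$ on $\Phi_+^{-1}(y)$. Then
\[
C=\{z\in Z \mid \Phi_+(z)=y,\ |\Phi_-(z)|\le\epsilon\}
\]
is a compact invariant $m$-manifold with boundary. At a fixed point $z\in C$ we have $\Phi_-(z)=0$, so $z$ is interior. The surjection $d\Phi_+ : T_zZ\to P^+$ kills the $-1$-eigenspace of $\iota$, so by dimensions it is an isomorphism on $T_zZ^\iota$. Hence $y$ is a regular value of $\Phi^\iota$, and $\iota$ acts as $-1$ on $T_zC$. Thus $C$ has a finite number $n$ of fixed points, and $n\equiv\deg_2\Phi^\iota \pmod 2$.

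Remove an invariant open ball about each fixed point of $C$ and divide by $\iota$. The result is a compact manifold $Q$ whose boundary consists of $\partial C/\iota$ and $n$ copies of $\RP^{m-1}$. Let $w\in H^1(Q;\Z_2)$ be the class of the double cover. Since $\partial Q$ bounds in $Q$,
\[
0=\langle w^{m-1},[\partial Q]\rangle = n+\langle w^{m-1},[\partial C/\iota]\rangle \pmod 2.
\]
The odd map $\Phi_-$ induces a map $\partial C/\iota\to\RP^{m-1}$ which pulls back the class of the antipodal cover to $w$. So the last term is the mod $2$ degree of this map. Let $\{\pm v\}$ be one of its regular values, with $|v|=\epsilon$. By the choice of $y$ and $\epsilon$, the point $(y,v)$ is a regular value of $\Phi$, and its preimages correspond bijectively to those of $\{\pm v\}$. The last term is therefore $\deg_2\Phi$.
\end{proof}

\subsection{Non-vanishing of the degree}

\begin{proof}[Proof of Theorem \ref{thm:nonzero}]
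By Lemma \ref{lem:real}, $\s$ has a Real structure $I$.

(1) The restriction of $\mu^I$ to the fixed points of $\tau$ is the affine map $A\mapsto F_A^+$. This is an isomorphism because $b_1(X)^{-\sigma}=b_+(X)^{-\sigma}=0$. By Lemma \ref{lem:parity}, applied to $\mu^I$ and $\tau$, the degree is odd.

(2) Note that $b_+(X)\ge d(\s)\ge2$. Consider the parametrised moduli space
\[
Z=\widetilde Z/\cH, \qquad \widetilde Z=\{(A,\psi)\in\cC \mid \psi\neq0,\ D_A\psi=0\},
\]
and the map $\Phi : Z\to E$ given by $F_A^+-q(\psi)$. We recall the facts underlying the definition of the ordinary invariant (see \cite{mor}). The equation $D_A\psi=0$ is transverse where $\psi\ne0$, and $\cH$ acts freely and properly there, so $Z$ is a Hilbert manifold. The map $\Phi$ is Fredholm of index $2d(\s)-1+b_1(X)-b_+(X)=0$. It is proper over the complement of the wall $F_{A_0}^++\operatorname{im}(d^+)$, and its mod $2$ degree there is $SW(X,\s)$.

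Since $I$ normalises $\cH$, it induces an involution $\iota$ of $Z$, and $\Phi$ is equivariant for $\iota$ and $-\sigma^*$. As $b_+(X)^{-\sigma}>0$, we can choose a ball $B\subset E$ which misses the wall and is centred at a fixed point.

We next identify $Z^\iota$. Suppose that the orbit of $z\in\widetilde Z$ is fixed. Then $Jz=z$ for a unique lift $J=uI$ with $u\in\cH$. The gauge transformation $J^2$ fixes the irreducible configuration $z$, so $J$ is a Real structure. Replacing $z$ by $gz$ replaces $J$ by $gJg^{-1}$. If $g\in\cH$ commutes with $J$, then $\sigma^*g=\bar g$. So $g$ is null-homotopic, hence constant, hence $\pm1$. It follows that
\begin{equation}\label{equ:fix}
Z^\iota=\bigsqcup_J \widetilde Z^J/\tau,
\end{equation}
where $J$ runs over representatives of the $\cH$-conjugacy classes of Real structures of the form $uI$, $u\in\cH$. This is an identification of manifolds. Indeed, $J$ acts as $-1$ on the Lie algebra $i\R$ of $\cH$, so a $J$-invariant slice at $z$ identifies $\widetilde Z^J$ near $z$ with $Z^\iota$ near $[z]$.

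Each such $J$ preserves the connection $(A_0+JA_0)/2$, which differs from $A_0$ by a harmonic form and so defines the same space $\cC$. Hence $\mu^J$ computes $\deg_R(X,\s,J)$. On $\widetilde Z^J$, the map $\Phi$ is the first component of $\mu^J$ restricted to the irreducible zeros of the second. These zeros are transverse, since a surjective equivariant linear map is surjective on invariant parts. Therefore $\Phi^\iota$ has the same index as $\mu^J$, namely zero. Moreover, if $\eta\in B^\iota$ is a regular value of $\Phi^\iota$, then $(\eta,0)$ is a regular value of every $\mu^J$, because there are no reducible solutions over $B$.

For such an $\eta$, Lemma \ref{lem:parity} and (\ref{equ:fix}) give
\[
SW(X,\s)\equiv\sum_J\#\big((\mu^J)^{-1}(\eta,0)/\tau\big)\pmod 2.
\]
So for some $J$, the set $(\mu^J)^{-1}(\eta,0)$ consists of an odd number of free $\tau$-orbits. Each contributes $\pm2$ to the degree by Lemma \ref{lem:sign}. Hence $\deg_R(X,\s,J)\equiv2\pmod4$.
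\end{proof}

\section{Connected sums}\label{sec:sum}

Give $S^3$ the involution $\mathrm{diag}(1,1,-1,-1)$. Its Real Floer spectrum is the sphere spectrum, since the round metric has positive scalar curvature. The following is therefore the case $Y=S^3$ of Miyazawa's Real version of Bauer's gluing theorem \cite{b2}.

\begin{theorem}[{\cite[Theorem 2.12]{mi}}]\label{thm:glue}
A compact, connected $4$-manifold $W$ with involution, with boundary $S^3$, $b_1(W)^{-\sigma}=0$ and a Real spin$^c$-structure $\s$, has a relative invariant $\Psi(W)\in\pi^{st}_k$, defined up to sign, where $k=d(\s)-b_+(W)^{-\sigma}$. If two such manifolds are glued together with their Real spin$^c$-structures, then $\Psi(W_1\cup W_2)=\pm\Psi(W_1)\Psi(W_2)$.
\end{theorem}

To compare involutions, Baraglia uses the set of all non-zero degrees, and Jo--Tagliente \cite{jt} use its minimum. We use the greatest common divisor, which is multiplicative and needs no finiteness statement.

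\begin{definition}
Let $\delta(X,\sigma)\ge0$ generate the ideal of $\Z$ spanned by the degrees of all Real spin$^c$-structures on $(X,\sigma)$.
\end{definition}

This number is invariant under orientation preserving equivariant diffeomorphisms, and it is non-zero exactly when some degree is non-zero.

\begin{proposition}\label{prop:sum}
For any two pairs, $\delta(X_1\#X_2,\sigma_1\#\sigma_2)=\delta(X_1,\sigma_1)\,\delta(X_2,\sigma_2)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:real} (2), $S^3$ has only one Real spin$^c$-structure, and it extends over $D^4$. So Real spin$^c$-structures on $X_1$ and $X_2$ can always be glued, and every one on $X_1\#X_2$ arises in this way. Write $X_i=W_i\cup D^4$. Theorem \ref{thm:glue} gives
\[
\Psi(X_1\#X_2)\Psi(S^4)=\pm\Psi(W_1)\Psi(W_2)\Psi(D^4)^2=\pm\Psi(X_1)\Psi(X_2),
\]
and $\Psi(S^4)=\pm1$ by positive scalar curvature (see \cite[Theorem 1.8]{mi}). It follows that $\deg_R$ is multiplicative. This includes the case where the indices are non-zero and add up to zero, because the negative stems vanish. Hence the ideal of $X_1\#X_2$ is the product of the ideals of $X_1$ and $X_2$.
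\end{proof}

\section{Exotic involutions and exotic embedded surfaces}\label{sec:exotic}

\begin{proposition}\label{prop:adm}
Every admissible pair has $\delta(X,\sigma)\neq0$.
\end{proposition}
\begin{proof}
In cases (2), (4) and (5), take $\s$ to be respectively the invariant spin structure, a spin$^c$-structure with $c(\s)^2=-1$, and $\s_N\#(-\s_N)$. Then $\sigma^*\s\cong-\s$ and $d(\s)=b_+(X)^{-\sigma}=0$, so Theorem \ref{thm:nonzero} (1) applies. In case (3), $d(\s)$ is even, so one of the two parts of Theorem \ref{thm:nonzero} applies.

As observed in \cite{bar}, case (1) is an instance of case (3). The canonical spin$^c$-structure $\s$ of the symplectic form $\omega$ satisfies $\sigma^*\s\cong-\s$ and $2d(\s)=1-b_1(X)+b_+(X)$. The fixed point set $L$ is Lagrangian, so $L\cdot L=-\chi(L)$. Let $t_1$ and $t_\pm$ be the traces of $\sigma$ on $H^1(X;\R)$ and $H^\pm(X)$. The Lefschetz and $G$-signature formulas read
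\[
2-2t_1+t_++t_-=\chi(L), \qquad t_+-t_-=L\cdot L.
\]
Adding them gives $1-t_1+t_+=0$. Since $t_1=b_1(X)$ and $t_+=b_+(X)-2b_+(X)^{-\sigma}$, this says that $b_+(X)^{-\sigma}=d(\s)$. This number is even by hypothesis, and positive because $\sigma^*[\omega]=-[\omega]$. So $b_+(X)\ge2$, and $SW(X,\s)=\pm1$ by Taubes' theorem \cite{tau}.
\end{proof}

Let $K\subset S^4$ be the $1$-roll spin of the $(-2,3,7)$-pretzel knot, and let $(M,\sigma_M)$ be its branched double cover. We need the following results.

\begin{theorem}\label{thm:knot}
\leavevmode
\begin{itemize}
\item[(1)] {\rm(Miyazawa \cite[Theorems 4.32, 4.40, 4.44]{mi})} $M$ is a homotopy sphere whose Real spin$^c$-structure has degree $3$, and $\pi_1(S^4\setminus(P_+\#nK))\cong\Z_2$ for all $n\ge0$.
\item[(2)] {\rm(Hughes--Kim--Miller \cite[Corollary 1.2]{hkm})} $\CPb\#nM$ is diffeomorphic to $\CPb$ for all $n\ge0$.
\item[(3)] {\rm(Conway--Orson--Powell \cite[Theorem B]{cop})} Suppose that two locally flat M\"obius bands in $D^4$ have the same unknotted boundary, the same normal Euler number, and complements with fundamental group $\Z_2$. Then they are related by a topological ambient isotopy fixing $\partial D^4$.
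\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\ge0$, set
\[
(Y_n,\rho_n)=(X,\sigma)\#(\CPb,c)\#\,n(M,\sigma_M).
\]
By Theorem \ref{thm:knot} (2), we may regard every $\rho_n$ as an involution of $X\#\CPb$. The pair $(\CPb,c)$ is admissible, so $\delta(Y_0,\rho_0)\neq0$ by Propositions \ref{prop:sum} and \ref{prop:adm}. By Lemma \ref{lem:real} (2), $M$ has only one Real spin$^c$-structure, so $\delta(M,\sigma_M)=3$. Therefore the numbers
\begin{equation}\label{equ:delta}
\delta(Y_n,\rho_n)=3^n\,\delta(Y_0,\rho_0)
\end{equation}
are all different.

By Lemma \ref{lem:real} (1), $\sigma$ has no isolated fixed points. So $X_0$ is a smooth manifold, and $Y_n$ is a double cover of $X_0$ branched along $S_n=S\#P_+\#nK$. The surfaces $S_n$ agree outside a ball $D^4\subset X_0$, which they meet in the M\"obius bands obtained by puncturing $P_+\#nK$. By Theorem \ref{thm:knot} (1) and (3), a topological ambient isotopy supported in this ball carries $S_0$ to $S_n$. Over $D^4$, the branched covers restrict to the universal covers of the complements of the bands, so the final homeomorphism of the ball lifts to them. One of its two lifts is the identity on the boundary. Extended by the identity, this lift conjugates $\rho_0$ to $\rho_n$.

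(1) By (\ref{equ:delta}), no two of the $\rho_n$ are conjugate by an orientation preserving diffeomorphism. Hence a smooth conjugacy class contains at most two of them, and they represent infinitely many classes.

(2) If $S_n$ is smoothly isotopic to $S_m$, then $(Y_n,\rho_n)$ is isomorphic, preserving orientation, to some double cover of $X_0$ branched along $S_m$. There are only finitely many such covers, since $H^1(X_0\setminus S_m;\Z_2)$ is finite. By (\ref{equ:delta}), a smooth isotopy class therefore contains only finitely many of the $S_n$, and they represent infinitely many classes.
\end{proof}

\end{document}
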